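\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stext}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Integrable nonholonomic discrete systems]{Integrable
  nonholonomic discrete mechanical systems: the Chaplygin ball and the
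  Veselova top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct completely integrable discretizations of the Chaplygin
  ball and of the Veselova top that obey the discrete
  Lagrange--D'Alembert principle. The discrete lagrangian is that of
  Moser and Veselov, and the new ingredient is the discrete
  constraint. For every inertia tensor, every direction of the
  momentum and every sequence of small time steps, the discrete system
  conserves all the classical first integrals, including the
  energy. When the steps follow Chaplygin's change of time, the
  reduced map also has an invariant measure and is a translation on
  each invariant torus. For the ball, and for all L+R systems on
  $\SO$, we compute the translation as a pair of abelian integrals of
  genus two. The proofs rest on a matrix addition theorem for the
  classical motion.
\end{abstract}

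\maketitle


\section{Introduction}
\label{sec:introduction}

Much of the interest in discrete mechanics comes from a discovery of
A. Veselov and J. Moser~\cite{Ve,MV}: the free rigid body has a
discrete lagrangian whose reduced dynamics is completely integrable,
with exactly the same first integrals as the classical motion. Other
integrable holonomic systems were later given integrable lagrangian
discretizations; see, for instance,~\cite{BS,Su}. In nonholonomic
mechanics the role of the free rigid body is played by the Chaplygin
ball~\cite{Ch}, a balanced ball with arbitrary inertia tensor that
rolls on a plane, and by the Veselova top~\cite{VV}. After a change of
time, both move linearly on two dimensional tori.

The discrete Lagrange--D'Alembert principle is due to J. Cort\'es and
S. Mart\'inez~\cite{CM}, and its symmetry reduction was developed
in~\cite{FZ,MP,IMMM,FTZ}. In particular, J. Fern\'andez, C. Tori and
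M. Zuccalli show in~\cite{FTZ} that a symmetry of Chaplygin type, for
which the discrete constraint is an affine discrete connection, leads
to a forced discrete system on the quotient. The general theory does
not say how the connection should be chosen, or whether any choice
lets the reduced system keep the structure of the classical one. Our
purpose is to answer this question for the two systems just named,
that is, to prove a nonholonomic version of the Moser--Veselov
theorem.

Several partial results are known. Y. Fedorov and D. Zenkov~\cite{FZ}
found energy preserving discretizations of the Suslov problem and the
Chaplygin sleigh, whose constraints are left invariant. They left for
future work the discretization, and the invariant measure, of systems
with right invariant constraints, such as the Veselova top; discrete
equations for that top appear in~\cite{IMMM}. The work closest to ours
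is Fedorov's discretization of the Chaplygin ball~\cite{Fe}, which has
the same discrete lagrangian that we use. It conserves the momentum
but not the energy. An analogue of the energy is found there for
vertical momentum only, and even in that case the shift along the
invariant curves depends on the point. A different approach is taken
by A. Tsiganov~\cite{Ts1,Ts2}, who obtains maps preserving all the
integrals of both systems by adding divisors in separation variables,
in the manner of the B\"acklund transformations of~\cite{KV}. Those
maps are not derived from a discrete lagrangian and a discrete
constraint. Changes of time have been used in~\cite{FBO,GV} to build
integrators for Hamiltonizable nonholonomic systems, without aiming at
integrability. To our knowledge, no integrable discrete
Lagrange--D'Alembert system was known for either the ball or the top.

We construct such systems. Their description is simplest for the
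Veselova top. Let $R_0,R_1\in\SO$ be two consecutive attitudes,
$I_0,I_1$ the corresponding inertia tensors in space, $\mu$ the
Moser--Veselov momentum of the pair, $e$ the forbidden axis of
rotation and $n_k:=\ip{e}{I_k^{-1}e}^{1/2}$. The discrete constraint
and the time step are
\begin{equation*}
  \frac{\ip{e}{I_0^{-1}\mu}}{n_0}+\frac{\ip{e}{I_1^{-1}\mu}}{n_1}=0
  \stext{and} h=\varepsilon\,\frac{n_0+n_1}{2}.
\end{equation*}
For the ball, the displacement of the center and the time step are
given by the trapezoidal rule in Chaplygin's time, with an algebraic
correction of higher order. In both cases the constraint alone makes
the classical momentum and energy exact integrals, for any small time
steps. Constant steps are allowed, so this supplies the energy
conservation that is missing in~\cite{Fe}. With the adapted steps the
reduced map is completely integrable: it preserves a volume and two
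commuting vector fields, and it translates each invariant torus. These
are Theorems~\ref{th:translation},~\ref{th:main}
and~\ref{th:veselova}. We make no claim of linearity for constant
steps; the classical linearization itself uses a change of time. As
for the Moser--Veselov map, the discrete equations are implicit, and
we always work with the branch that is close to the identity.

Our main tool is an addition theorem, which takes the place of the Lax
pair whose absence is pointed out in~\cite{Fe} as an obstacle. It says
that two attitudes that satisfy a certain rank one condition,
involving unitary $3\times 3$ matrices and a complex parameter, differ
by an explicit translation of an invariant torus. The condition was
suggested by the classical geometry of lines on an intersection of two
quadrics (see~\cite{Kn}), but the proof uses only linear algebra and
calculus. Along one real curve of parameters the addition theorem
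turns into the discrete Lagrange--D'Alembert equations.

\vskip 0.3cm

The paper is organized as follows. Section~\ref{sec:classical} reviews
the classical systems and Section~\ref{sec:discrete} sets up their
discrete counterparts, leaving the constraint unspecified. The
addition theorem is proved in Section~\ref{sec:addition} and is used
in Section~\ref{sec:constraint} to find the
constraint. Section~\ref{sec:dynamics} contains the main results,
together with the reconstruction of the full motion. The last two
sections treat the two classical cases. In Section~\ref{sec:ball} we
give a closed form map for the ball and a version of the discrete
system that is Poisson for the bracket of A. Borisov and
I. Mamaev~\cite{BM}. In Section~\ref{sec:veselova} we deal with the
Veselova top.


\section{Classical rolling systems}
\label{sec:classical}

In this section we fix the notation and describe the energy levels of
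a family of systems that contains the Chaplygin ball.

For $a,b\in\CC^3$ we write $\ip{a}{b}:=a^Tb$ and $\hat{a}b:=a\times
b$. A scalar added to a matrix stands for a multiple of the identity,
and $\adj M$ is the adjugate of $M$. We will use the following
elementary identities, where $M$ is a symmetric $3\times3$ matrix:
\begin{gather}
  \widehat{a\times b}=ba^T-ab^T,\qquad
  \adj(ab^T+ba^T)=-(a\times b)(a\times b)^T,\label{eq:id1}\\
  Ma\times b+a\times Mb=(\tr M-M)(a\times b),\label{eq:id2}\\
  \adj(M+aa^T)=\adj M-\hat{a}M\hat{a}.\label{eq:id3}
\end{gather}

\subsection{Equations of motion}

Let $I$ be a positive definite symmetric $3\times 3$ matrix. For
$R\in\SO$ we put $I_R:=RIR^T$. The angular velocity $\omega$ is taken
in space, so that $\dot{R}=\hat{\omega}R$.

\begin{definition}
  Let $B$ be a real $d\times 3$ matrix. The \emph{rolling system}
  associated to $I$ and $B$ has configuration space
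  $Q:=\SO\times\R^d$, with points $q=(R,x)$, lagrangian
  $L:=\frac12\ip{\omega}{I_R\omega}+\frac12|\dot{x}|^2$ and constraint
  distribution $\DD:=\{\dot{x}=B\omega\}$.
\end{definition}

Let $\Gamma:=B^TB$ and $A_R:=I_R+\Gamma$. The Lagrange--D'Alembert
equations are $\frac{d}{dt}(I_R\omega+B^T\dot{x})=0$, so the
\emph{momentum} $m:=A_R\omega$ is constant. We use $(R,m)$ as
coordinates on the phase space reduced by the translations of $x$, and
regard
\begin{equation*}
  \omega=A_R^{-1}m,\qquad E:=\tfrac12\ip{m}{\omega}
  \stext{and} N:=\sqrt{\det A_R}
\end{equation*}
as functions of $(R,m)$. The function $E$ is the energy.

\begin{example}\label{ex:ball}
  For $B=0$ we get the free rigid body. For the Chaplygin ball, let
  $e$ be the vertical unit vector, $D$ the mass times the square of
  the radius, and $x\in e^\perp$ the horizontal position of the center
  times the square root of the mass. Then
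  $B\omega=\sqrt{D}\,\omega\times e$ and $\Gamma=D(1-ee^T)$.
\end{example}

\begin{remark}\label{rem:indefinite}
  The reduced equations make sense for every symmetric $\Gamma$ such
  that all the $A_R$ are positive definite. They are known as the L+R
  systems on $\SO$ (see~\cite{Jo}). Each of them comes from a rolling
  system, because the smallest eigenvalue of $\Gamma$ can be
  subtracted from $\Gamma$ and added to $I$. The statements below that
  do not involve $B$ hold, with the same proofs, for all such
  $\Gamma$.
\end{remark}

For fixed $m$ we define two vector fields and a volume form on $\SO$
by
\begin{equation*}
  X(R):=N\hat{\omega}R,\qquad Y(R):=N\widehat{I_R\omega}\,R
  \stext{and} \vol:=N^{-2}dR,
\end{equation*}
where $dR(\hat{a}R,\hat{b}R,\hat{c}R):=\ip{a\times b}{c}$. The flow of
$X$ is the motion in \emph{Chaplygin's time} $\tau$, defined by
$dt=N\,d\tau$. We denote the time one flow of a vector field $Z$ by
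$\exp(Z)$.

\subsection{The energy levels}

Given $R_0\in\SO$ and $m\neq0$, we define
\begin{equation}\label{eq:S}
  S:=\frac{mm^T}{2E(R_0,m)}-\Gamma \stext{and}
  w(R):=\frac{N(R)\,\omega(R,m)}{\sqrt{2E(R_0,m)}}.
\end{equation}

\begin{lemma}\label{le:level}
  The following statements hold.
  \begin{enumerate}
  \item $E(R,m)=E(R_0,m)$ if and only if $\det(I_R-S)=0$.
  \item In that case $I_R-S$ is positive semidefinite of rank two,
    $I_Rw=Sw$ and $\adj(I_R-S)=ww^T$, where $w=w(R)$.
  \item For fixed $m$ we have $dE=\vol(X,Y,\cdot)$. Hence $X$ and $Y$
    preserve $E$ and are independent wherever $dE\neq0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $u:=A_R^{-1/2}m/\sqrt{2E(R_0,m)}$. Then
  $I_R-S=A_R^{1/2}(1-uu^T)A_R^{1/2}$ and $|u|^2=E(R,m)/E(R_0,m)$. The
  first two statements follow, because $\adj(1-uu^T)=uu^T$ when
  $|u|=1$. The derivative of $A_R$ in the direction $\hat{a}R$ is
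  $[\hat{a},I_R]$, so
  $dE(\hat{a}R)=-\frac12\ip{\omega}{[\hat{a},I_R]\omega}
  =\ip{\omega\times I_R\omega}{a}$. This is the third one.
\end{proof}

Notice that $S$ and $w$ depend only on $(R_0,m/|m|)$, which ranges
over a compact set. All smallness conditions and estimates below are
uniform on that set. When attitudes $R_0,R_1,\ldots$ are given, a
subscript $k$ in $I_k$, $N_k$, $\omega_k$ or $w_k$ means evaluation at
$R_k$.


\section{Discrete rolling systems}
\label{sec:discrete}

Here we write the discrete equations of motion for an arbitrary
discrete constraint. Let $J:=\frac12\tr I-I$. For a time step $h>0$ we
use the discrete lagrangian of~\cite{MV,Fe},
\begin{equation}\label{eq:Ld}
  L_d^h(q_0,q_1):=\frac1h\Bigl(\tr J-\tr(R_1JR_0^T)
  +\frac12|x_1-x_0|^2\Bigr).
\end{equation}
For a complex symmetric matrix $M$ we define $\mu_M(R_0,R_1)\in\CC^3$
by
\begin{equation*}
  \hat{\mu}_M:=R_1MR_0^T-R_0MR_1^T.
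\end{equation*}
The vector $\mu:=\mu_J$ is the \emph{Moser--Veselov momentum}. If
$R_1=e^{\hat{a}}R_0$, then $\mu=I_0a+O(|a|^2)$.

\begin{definition}[Discrete Lagrange--D'Alembert Principle]
  \label{def:dla}
  Let $\DD_d\subset Q\times Q$ be a submanifold. A discrete curve
  $q_\cdot$ is a \emph{trajectory with steps $h_\cdot$} if, for all
  $k$, $(q_k,q_{k+1})\in\DD_d$ and
  \begin{equation}\label{eq:dla}
    D_2L_d^{h_{k-1}}(q_{k-1},q_k)+D_1L_d^{h_k}(q_k,q_{k+1})
    \stext{vanishes on} \DD_{q_k}.
  \end{equation}
\end{definition}

For constant steps this is the principle of~\cite{CM}. If the steps
are given by a function $h_k=h(q_k,q_{k+1})$, it is the same principle
on $\R\times Q$, in the generality allowed in~\cite{FTZ}: time is an
additional coordinate, virtual displacements satisfy $\delta t=0$, and
$t_1-t_0=h(q_0,q_1)$ is one of the discrete constraints.

\begin{proposition}\label{prop:momentum}
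  Condition~\eqref{eq:dla} holds for all $k$ if and only if
  \begin{equation}\label{eq:momentum}
    m:=\frac{1}{h_k}\bigl(\mu(R_k,R_{k+1})+B^T(x_{k+1}-x_k)\bigr)
  \end{equation}
  is independent of $k$.
\end{proposition}

\begin{proof}
  The elements of $\DD_q$ are the vectors $(\hat{a}R,Ba)$ with
  $a\in\R^3$. As $-\tr(\hat{a}R_1JR_0^T)=\ip{a}{\mu}$, the derivative
  of $L_d^h$ along such a vector at $q_1$ is
  $\ip{a}{\mu+B^T(x_1-x_0)}/h$. The derivative at $q_0$ is the
  opposite, since $L_d^h$ is invariant under the left action of
  $\SO\times\R^d$.
\end{proof}

We call~\eqref{eq:momentum} the \emph{momentum} of the
trajectory. Thus the momentum is conserved for every $\DD_d$, as it is
in~\cite{Fe}. What remains is to find $\DD_d$, and then the steps, so
that $R_k\mapsto R_{k+1}$ preserves $E$, $X$ and $Y$.


\section{An addition theorem}
\label{sec:addition}

In this section we construct a two parameter family of translations of
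an energy level. We fix $R_0$ and $m\neq0$, and write $E$ for
$E(R_0,m)$.

\subsection{A rank one condition}

For small $\zeta\in\CC$ we let $p:=\im\zeta$ and, using the square
roots that are close to $1$,
\begin{gather*}
  V:=(1-\bar\zeta I)^{1/2}(1-\zeta I)^{-1/2},\qquad
  U:=(1-\bar\zeta S)^{1/2}(1-\zeta S)^{-1/2},\\
  W(\zeta):=\sqrt{\det(1-\zeta I)\det(1-\zeta S)}.
\end{gather*}
The matrices $U$, $V$ and $V_R:=RVR^T$ are symmetric and unitary, and
they equal $1$ when $p=0$. We have
\begin{equation}\label{eq:difference}
  \begin{split}
    V_R^2-U^2&=2ip\bigl(I_R(1-\zeta I_R)^{-1}-S(1-\zeta S)^{-1}\bigr)\\
    &=2ip\,(1-\zeta I_R)^{-1}(I_R-S)(1-\zeta S)^{-1}.
  \end{split}
\end{equation}
Let $p\neq0$. By Lemma~\ref{le:level}, $E(R,m)=E$ if and only if
$V_R^2-U^2$ is singular, and in that case
\begin{equation}\label{eq:g}
  \adj(V_R^2-U^2)=-g(R)g(R)^T \stext{for}
  g(R):=\frac{2p}{W(\zeta)}(1-\zeta S)w(R).
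\end{equation}

\begin{proposition}\label{prop:rank_one}
  There is a real analytic map $\zeta\mapsto R_1(\zeta)\in\SO$,
  defined for small $\zeta$, such that $R_1=R_0$ when $p=0$ and, when
  $p\neq0$,
  \begin{equation}\label{eq:rank_one}
    R_0VR_1^T=UH \stext{with} H=1+c\,y\bar{y}^T
  \end{equation}
  for some $c\in\CC$ and some unit vector $y\in\CC^3$. Furthermore,
  \begin{equation}\label{eq:estimate}
    c=O(|p|) \stext{and} c\,y\times\bar{y}=2p\,w_0+O(|p\zeta|).
  \end{equation}
\end{proposition}

\begin{proof}
  A unitary matrix near $1$ can be written, uniquely and analytically,
  as $e^{i\Theta}G$ with $\Theta$ small, real and symmetric and
  $G\in\SO$ near $1$. We apply this to
  $U^{-1}V_{R_0}=1+ip(I_0-S)+O(|p\zeta|)$ and let
  $T:=\tan(\Theta/2)$. Then $T/p$ is analytic and equals
  $\frac12(I_0-S)+O(|\zeta|)$.

  By~\eqref{eq:difference}, $e^{2i\Theta}=U^{-1}V_{R_0}^2U^{-1}$ has
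  the eigenvalue $1$. So $T/p$ is singular, and by
  Lemma~\ref{le:level} its other two eigenvalues are
  positive. Therefore $\adj T=uu^T$ for a real vector
  $u=\frac{p}{2}(w_0+O(|\zeta|))$ that depends analytically on
  $\zeta$. For $p\neq0$ the matrix $T+i\hat{u}$ has rank one. Indeed,
  it is Hermitian, nonzero and kills $u$, and its determinant on
  $u^\perp$ is $\tr\adj T-|u|^2=0$.

  Define $R_1:=(1+\hat{u})(1-\hat{u})^{-1}GR_0$ and
  $H:=U^{-1}R_0VR_1^T$. Then
  \begin{equation*}
    \begin{split}
      H-1&=(1-iT)^{-1}(1+iT)(1-\hat{u})(1+\hat{u})^{-1}-1\\
      &=2i\,(1-iT)^{-1}(T+i\hat{u})(1+\hat{u})^{-1}
    \end{split}
  \end{equation*}
  has rank one. As $H$ is unitary, it has the form stated
  in~\eqref{eq:rank_one}, with $c=O(|p|)$. Last,
  $c\,\widehat{y\times\bar{y}}=H^T-H=4\hat{u}+O(p^2)$, which
  gives~\eqref{eq:estimate}.
\end{proof}

\subsection{The translations}

We associate to $\zeta$ the real numbers
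\begin{equation}\label{eq:abel}
  \tau_X:=\frac{1}{\sqrt{2E}}\im\int_0^\zeta\frac{dz}{W(z)}
  \stext{and}
  \tau_Y:=-\frac{1}{\sqrt{2E}}\im\int_0^\zeta\frac{z\,dz}{W(z)}.
\end{equation}

\begin{theorem}\label{th:addition}
  The vector fields $X$ and $Y$ commute. For small $\zeta$, the
  attitude $R_1=R_1(\zeta)$ satisfies $E(R_1,m)=E$,
  \begin{equation}\label{eq:shift}
    R_1=\exp(\tau_XX+\tau_YY)(R_0)
  \end{equation}
  and
  \begin{equation}\label{eq:addition}
    (\tr U-U)\,\mu_V(R_0,R_1)=\frac{2p}{W(\zeta)}(1-\zeta S)(w_0+w_1).
  \end{equation}
\end{theorem}

\begin{proof}
  The assertions about $R_1$ are trivial for $p=0$, so we assume that
  $p\neq0$. From~\eqref{eq:rank_one} we get $V_{R_0}^2=UHH^TU$ and
  $V_{R_1}^2=H^TU^2H$, that is,
  \begin{equation}\label{eq:two_ends}
    \begin{split}
      V_{R_0}^2-U^2&=c\,Uy(U\bar{y})^T+c\,U\bar{y}(Uy)^T
      +c^2\ip{\bar{y}}{\bar{y}}\,Uy(Uy)^T,\\
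      V_{R_1}^2-U^2&=c\,\bar{y}(U^2y)^T+c\,U^2y\,\bar{y}^T
      +c^2\ip{y}{U^2y}\,\bar{y}\bar{y}^T.
    \end{split}
  \end{equation}
  Both right hand sides have the form $ab^T+ba^T$. In particular the
  second one is singular, so that $E(R_1,m)=E$. Comparing
  \eqref{eq:id1} with~\eqref{eq:g} we obtain, up to signs,
  \begin{equation}\label{eq:g01}
    g(R_0)=c\,Uy\times U\bar{y} \stext{and} g(R_1)=c\,U^2y\times\bar{y}.
  \end{equation}
  The signs are as written because, by~\eqref{eq:estimate}, all four
  vectors equal $2p\,w_0+O(|p\zeta|)$. On the other hand,
  $\hat{\mu}_V=H^TU-UH$, so $\mu_V=c\,Uy\times\bar{y}$.
  Identity~\eqref{eq:id2} now gives $(\tr U-U)\mu_V=g(R_0)+g(R_1)$,
  which is~\eqref{eq:addition}.

  Next we differentiate with respect to the parameter. Let $\partial$
  be the Wirtinger derivative $\partial/\partial\zeta$ and write
  $\partial R_1=\hat{\vartheta}R_1$ with $\vartheta\in\CC^3$. Since
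  $\partial V=\frac12VI(1-\zeta I)^{-1}$ and $\partial
  U=\frac12US(1-\zeta S)^{-1}$, the matrix
  $Z:=R_0VR_1^T-U=c\,Uy\,\bar{y}^T$ satisfies
  \begin{equation*}
    U^{-1}\partial Z=H\Bigl(\tfrac12I_1(1-\zeta I_1)^{-1}
    -\hat{\vartheta}\Bigr)-\tfrac12S(1-\zeta S)^{-1}.
  \end{equation*}
  As $Z$ has constant rank, $\partial Z$ maps its kernel into its
  image. Thus $a^TU^{-1}(\partial Z)b=0$ whenever
  $\ip{a}{y}=\ip{b}{\bar{y}}=0$. For such vectors $a^TH=a^T$ and,
  by~\eqref{eq:two_ends}, \eqref{eq:g01} and~\eqref{eq:id1},
  \begin{equation*}
    (V_{R_1}^2-U^2)b=c\ip{U^2y}{b}\,\bar{y}=g(R_1)\times b.
  \end{equation*}
  Using the first line of~\eqref{eq:difference} we conclude that
  \begin{equation*}
    \Bigl\langle\frac{g(R_1)}{4ip}-\vartheta,\;b\times a\Bigr\rangle=0.
  \end{equation*}
  By~\eqref{eq:estimate}, $y$ and $\bar{y}$ are independent. So $a$
  and $b$ range over two different planes and the vectors $b\times a$
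  span $\CC^3$. Hence $\vartheta=(1-\zeta S)w_1/(2iW(\zeta))$. Since
  $R_1$ is real, $dR_1\,R_1^T$ corresponds to the vector
  $\vartheta\,d\zeta+\bar\vartheta\,d\bar\zeta$. Recalling that
  $Sw_1=I_1w_1$, we arrive at
  \begin{equation}\label{eq:dR1}
    dR_1=X(R_1)\,d\tau_X+Y(R_1)\,d\tau_Y.
  \end{equation}
  By continuity this also holds where $p=0$.

  For a smooth function $f$ on $\SO$, the identity $d\,d(f\circ
  R_1)=0$ and~\eqref{eq:dR1} give $([X,Y]f)(R_1)\,d\tau_X\wedge
  d\tau_Y=0$. The form $d\tau_X\wedge d\tau_Y$ is nonzero when
  $p\neq0$. Letting $\zeta\to0$ we get $[X,Y](R_0)=0$, and $R_0$ is
  arbitrary. It follows that the right hand side of~\eqref{eq:shift}
  also satisfies~\eqref{eq:dR1}. Both sides equal $R_0$ at $\zeta=0$,
  so they coincide.
\end{proof}

\begin{remark}\label{rem:tori}
  By Lemma~\ref{le:level} and Theorem~\ref{th:addition}, each
  component of a regular level of $E(\cdot,m)$ is a compact orbit of
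  the $\R^2$-action generated by $X$ and $Y$, hence a torus. We call
  these components the \emph{invariant tori}. For the Chaplygin ball,
  the existence of two commuting vector fields on them is due to
  J. Duistermaat~\cite{Du}. When the six eigenvalues of $I$ and $S$
  are distinct, the Riemann surface of $W$ has genus two. Up to
  constant factors, \eqref{eq:abel} is then the image under the Abel
  map of the difference of the points $(\zeta,W(\zeta))$ and
  $(\bar\zeta,W(\bar\zeta))$.
\end{remark}


\section{The discrete constraint}
\label{sec:constraint}

Formula~\eqref{eq:addition} computes $\mu_M$ for every $M$ in the span
of the real and imaginary parts of $V$. In this section we choose
$\zeta$ so that this span contains $J$, and read off the discrete
constraint from the result.

\subsection{A curve of parameters}

The Cayley--Hamilton theorem shows that every $3\times3$ matrix $M$
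satisfies
\begin{equation}\label{eq:CH}
  (1+\adj M)\bigl(1+(\tr M+\det M)M-M^2\bigr)=\det(1+\adj M).
\end{equation}
For small $\kappa>0$ let $\delta$ be the small solution of
$\delta=\kappa^2\det(I-\delta)$, and define
\begin{equation}\label{eq:curve}
  \begin{gathered}
    j:=\kappa(I-\delta),\qquad \alpha:=\det(1+\adj j),\qquad
    \beta:=\tr j+\det j,\\
    \zeta(\kappa):=\frac{\kappa}{\alpha}(\beta+2i).
  \end{gathered}
\end{equation}
Both $\alpha$ and $\beta_0:=\beta/\kappa=\tr I-2\delta$ are analytic
algebraic functions of $\kappa^2$. As $\det j=\kappa\delta$, we have
$\kappa I=j+\det j=j(1+\adj j)$, so that, by~\eqref{eq:CH},
\begin{equation}\label{eq:Ij}
  \kappa I=\alpha j(1+\beta j-j^2)^{-1} \stext{and}
  \det(1+\beta j-j^2)=\alpha^2.
\end{equation}
We relate $S$ to a matrix $s$ in the same way. Applying to $\kappa
S/\alpha$ the local inverse of $z\mapsto z/(1+\beta z-z^2)$, we obtain
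a real symmetric matrix $s=\kappa S+O(\kappa^3)$ such that
\begin{equation}\label{eq:Ss}
  \kappa S=\alpha s\Lambda^{-1} \stext{for} \Lambda:=1+\beta s-s^2.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions
of the eigenvalues of $s$, and
\begin{equation*}
  \nu_1:=1+\sigma_2+\beta\sigma_3,\qquad
  \nu_2:=1+\sigma_2+\sigma_1\sigma_3+\sigma_3^2,\qquad
  \ell:=\frac{\kappa\nu_1\sqrt{\det\Lambda}}{\alpha\nu_2}.
\end{equation*}
Notice that $\nu_2=\det(1+\adj s)$ and that $\ell=\kappa+O(\kappa^3)$
is analytic in $(\kappa,S)$.

\begin{proposition}\label{prop:mv}
  For $R_1=R_1(\zeta(\kappa))$ we have
  \begin{equation*}
    \mu(R_0,R_1)=\ell\,S\Bigl(1-\frac{\nu_2^2}{\nu_1^3}\,\ell^2\adj S\Bigr)
    (w_0+w_1).
  \end{equation*}
\end{proposition}

\begin{proof}
  By~\eqref{eq:Ij} and~\eqref{eq:Ss}, $1-\zeta I=(1-ij)^2(1+\beta
  j-j^2)^{-1}$ and $1-\zeta S=(1-is)^2\Lambda^{-1}$. Hence, with
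  $d_j:=\det(1-ij)$ and $d_s:=\det(1-is)$,
  \begin{equation*}
    V=\frac{1+ij}{1-ij},\qquad U=\frac{1+is}{1-is}
    \stext{and} W(\zeta)=\frac{d_jd_s}{\alpha\sqrt{\det\Lambda}}.
  \end{equation*}
  Computing with the eigenvalues we find
  \begin{equation*}
    \tr U-U=\frac{2}{d_s}(1+\adj s)(1-is) \stext{and}
    \im(d_jV)=2j-\tr j-\det j=-2\kappa J.
  \end{equation*}
  As $p=2\kappa/\alpha$, formula~\eqref{eq:addition} becomes
  \begin{equation*}
    d_j\mu_V=2\kappa\sqrt{\det\Lambda}\,(1+\adj s)^{-1}(1-is)
    \Lambda^{-1}(w_0+w_1).
  \end{equation*}
  Its imaginary part says that
  \begin{equation*}
    \mu=\ell_0\,S(1+\adj s)^{-1}(w_0+w_1) \stext{for}
    \ell_0:=\frac{\kappa\sqrt{\det\Lambda}}{\alpha}=\frac{\nu_2}{\nu_1}\ell.
  \end{equation*}
  Finally, \eqref{eq:Ss} gives $\ell_0^2\adj S=\Lambda\adj s=\adj
  s+\beta\sigma_3-\sigma_3s$. Since $\adj s=s^2-\sigma_1s+\sigma_2$,
  it follows from~\eqref{eq:CH} that
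  \begin{equation*}
    \nu_1-\ell_0^2\adj S=1+(\sigma_1+\sigma_3)s-s^2=\nu_2(1+\adj s)^{-1}.
  \end{equation*}
  Substituting this in the previous formula proves the statement.
\end{proof}

The matrix $S$ has no limit as $m\to0$. The next result will allow us
to obtain a constraint that is analytic on the diagonal as well.

\begin{lemma}\label{le:rho}
  There is an analytic algebraic function $\varrho$, defined near $0$
  in the space of real polynomials in $\lambda$ of degree at most
  three and depending only on $I$, such that $\varrho(0)=1$ and, for
  small $\kappa$,
  \begin{equation*}
    \nu_2^2/\nu_1^3=\varrho\bigl(4\ell^2\det(\lambda-S)\bigr).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $f=(f_0,f_1,f_2,f_3):=(\kappa^2,\kappa\sigma_1,\sigma_2,
  \sigma_3/\kappa)$, which is $O(\kappa^2)$. Then $\alpha$ and
  $\beta_0$ are functions of $f_0$, and
  \begin{equation*}
    \nu_1=1+f_2+\beta_0f_0f_3,\qquad \nu_2=1+f_2+f_1f_3+f_0f_3^2.
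  \end{equation*}
  With $b:=\lambda\beta_0f_0-\alpha$, equation~\eqref{eq:Ss} gives
  \begin{equation*}
    4\ell^2\det(\lambda-S)=\Bigl(\frac{2\nu_1}{\alpha\nu_2}\Bigr)^2
    \kappa^2\det\Bigl(\lambda+\frac{b}{\kappa}s-\lambda s^2\Bigr),
  \end{equation*}
  and, expanding the determinant in symmetric functions,
  \begin{equation*}
    \begin{split}
      \kappa^2\det\Bigl(\lambda+\frac{b}{\kappa}s-\lambda s^2\Bigr)
      ={}&\lambda^3(f_0-f_1^2+2f_0f_2+f_0f_2^2-2f_0f_1f_3-f_0^2f_3^2)\\
      &+\lambda^2b\,(f_1-f_1f_2+3f_0f_3+f_0f_2f_3)\\
      &+\lambda b^2(f_2-f_1f_3)+b^3f_3.
    \end{split}
  \end{equation*}
  Thus $4\ell^2\det(\lambda-S)=\Psi(f)$, where $\Psi$ is an analytic
  algebraic map defined near $0\in\R^4$. We have $\Psi(0)=0$, and the
  linear part of $\Psi$ is
  $4(f_0\lambda^3-f_1\lambda^2+f_2\lambda-f_3)$. So $\Psi$ is locally
  invertible, and we take
  $\varrho:=(\nu_2^2/\nu_1^3)\circ\Psi^{-1}$.
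\end{proof}

\subsection{Definition of the constraint}

Given $R_0,R_1\in\SO$ and a small $m\in\R^3$, possibly zero, we let
$E:=E(R_0,m)$ and
\begin{equation*}
  \chi(\lambda):=2E\det(\lambda+\Gamma)-\ip{m}{\adj(\lambda+\Gamma)m}.
\end{equation*}
The coefficients of $\chi$ are quadratic first integrals of the
classical system, and $\chi(\lambda)=2E\det(\lambda-S)$ when
$m\neq0$. With $v:=\frac12(N_0\omega_0+N_1\omega_1)$ we define
\begin{equation}\label{eq:xi_eta}
  \begin{split}
    \xi&:=v-\tfrac14\varrho(\chi)\,
    \bigl(2E\adj\Gamma+\hat{m}\Gamma\hat{m}\bigr)v,\\
    \eta&:=\tfrac12(N_0+N_1)-\tfrac14\varrho(\chi)\,
    \ip{m}{(\adj\Gamma)v},
  \end{split}
\end{equation}
and we consider the equation
\begin{equation}\label{eq:scheme}
  \mu(R_0,R_1)+\Gamma\xi=\eta\,m.
\end{equation}

\begin{lemma}\label{le:graph}
  There is $r>0$ such that, for $|m|<r$, equation~\eqref{eq:scheme}
  has a unique solution $R_1=F_m(R_0)$ near $R_0$. The map
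  $(R_0,m)\mapsto(R_0,F_m(R_0))$ is an analytic diffeomorphism of
  $\SO\times\{|m|<r\}$ onto a neighborhood $\mathcal{U}$ of the
  diagonal of $\SO\times\SO$.
\end{lemma}

\begin{proof}
  Write $R_1=e^{\hat{a}}R_0$. To first order in $(a,m)$ the equation
  reads $I_0a=N_0(m-\Gamma\omega_0)=N_0I_0\omega_0$, that is,
  $a=N_0A_{R_0}^{-1}m$. The result follows from the implicit function
  theorem and the compactness of $\SO$.
\end{proof}

We will decrease $r$ when needed. By Lemma~\ref{le:graph}, the
solution $m$ of~\eqref{eq:scheme} is an analytic function
$\tilde{m}(R_0,R_1)$ on $\mathcal{U}$. Substituting it
in~\eqref{eq:xi_eta} we get analytic functions $\xi(R_0,R_1)$ and
$\eta(R_0,R_1)>0$ on $\mathcal{U}$.

\begin{definition}\label{def:constraint}
  The \emph{discrete rolling constraint} is
  \begin{equation*}
    \DD_d:=\{(q_0,q_1)\in Q\times Q:(R_0,R_1)\in\mathcal{U}
    \text{ and } x_1-x_0=B\xi(R_0,R_1)\}.
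  \end{equation*}
  The \emph{Chaplygin steps} of size $\varepsilon>0$ of a discrete
  curve are $h_k:=\varepsilon\,\eta(R_k,R_{k+1})$.
\end{definition}

\begin{remark}
  The manifold $\DD_d$ does not depend on $\varepsilon$. In the
  language of~\cite{FTZ}, it is the horizontal space of a discrete
  connection on $Q\to\SO$, and $\R^d$ is a symmetry group of Chaplygin
  type. Adding the equation $t_1-t_0=\varepsilon\eta$ gives an affine
  discrete connection on $\R\times Q\to\SO$, with group $\R\times\R^d$
  and nonzero level $(\varepsilon N,0)$.
\end{remark}


\section{Reduced dynamics and reconstruction}
\label{sec:dynamics}

We can now solve the discrete system. We first identify the maps $F_m$
and then relate them to the variational principle.

\subsection{Reduced dynamics}

\begin{theorem}\label{th:translation}
  Let $0<|m|<r$. Given $R_0$, let $\kappa$ be the small solution of
  $2\ell=\sqrt{2E(R_0,m)}$, and let $\tau_X,\tau_Y$ be the
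  integrals~\eqref{eq:abel} for $\zeta=\zeta(\kappa)$. They depend
  only on $m$ and $E(R_0,m)$, and
  \begin{equation}\label{eq:F}
    \begin{gathered}
      F_m(R_0)=\exp(\tau_XX+\tau_YY)(R_0),\\
      \tau_X=1+O(|m|^2),\qquad \tau_Y=O(|m|^2).
    \end{gathered}
  \end{equation}
  In particular, $F_m$ preserves $E(\cdot,m)$, $X$, $Y$ and $\vol$,
  and it is a translation on each invariant torus.
\end{theorem}

\begin{proof}
  Since $\ell=\kappa+O(\kappa^3)$, the number $\kappa$ is a well
  defined analytic function of $m$ and $E=E(R_0,m)$. Let
  $R_1:=R_1(\zeta(\kappa))$, which has energy $E$ by
  Theorem~\ref{th:addition}. Our choice of $\kappa$, together
  with~\eqref{eq:S} and~\eqref{eq:id3}, gives
  \begin{equation*}
    \ell(w_0+w_1)=v,\qquad 4\ell^2\det(\lambda-S)=\chi,\qquad
    4\ell^2\adj S=2E\adj\Gamma+\hat{m}\Gamma\hat{m}.
  \end{equation*}
  Hence Proposition~\ref{prop:mv} and Lemma~\ref{le:rho} say that
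  $\mu(R_0,R_1)=S\xi$. From $\ip{m}{\omega_0}=\ip{m}{\omega_1}=2E$ and
  $m^T\hat{m}=0$ we get $\ip{m}{\xi}=2E\eta$, so that $S\xi=\eta
  m-\Gamma\xi$. Thus $R_1$ solves~\eqref{eq:scheme} and, by
  uniqueness, $R_1=F_m(R_0)$. The formula for $F_m$ now follows
  from~\eqref{eq:shift}.

  By~\eqref{eq:curve}, $\im\zeta=2\kappa+O(\kappa^3)$ and
  $\im\zeta^2=O(\kappa^3)$. The function $1/W$ has real Taylor
  coefficients and constant term $1$, and
  $\sqrt{2E}=2\kappa+O(\kappa^3)$. This proves the estimates.

  The coefficients $\tau_X,\tau_Y$ are constant along $X$ and $Y$, so
  $F_m$ preserves $E$, $X$ and $Y$. As $dE=\vol(X,Y,\cdot)$, it
  preserves $\vol$ on the set where $dE\neq0$. By analyticity this set
  is dense unless $E(\cdot,m)$ is constant. In that case $\omega$ is
  an eigenvector of $I_R$ for every $R$, so it is one of the finitely
  many vectors $(\lambda+\Gamma)^{-1}m$ with $\lambda$ an eigenvalue
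  of $I$. Then $\omega$ is constant, $I$ is scalar, $N$ is constant
  and $F_m$ is a left translation, which also preserves $\vol$.
\end{proof}

\begin{theorem}\label{th:main}
  Consider any rolling system, with the discrete
  lagrangian~\eqref{eq:Ld} and the constraint $\DD_d$ of
  Definition~\ref{def:constraint}.
  \begin{enumerate}
  \item \label{it:consistent} $\DD_d$ is symmetric under the exchange
    of $q_0$ and $q_1$. It approximates $\DD$ to second order, in the
    sense that $\xi(R_0,e^{\hat{a}}R_0)=a+O(|a|^3)$.
  \item \label{it:energy} Along every trajectory, with any steps, the
    momentum $m$ and the classical energy $E(R_k,m)$ are constant.
  \item \label{it:integrable} A discrete curve that satisfies the
    constraint is a trajectory with momentum $m$ and Chaplygin steps
    of size $\varepsilon$ if and only if $R_{k+1}=F_{\varepsilon
      m}(R_k)$ for all $k$. The reduced map
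    $(R,m)\mapsto(F_{\varepsilon m}(R),m)$, defined for
    $\varepsilon|m|<r$, is completely integrable. That is, it
    preserves the integrals $m$ and $E$, the commuting vector fields
    $X$ and $Y$ and the measure $N^{-2}dR\,dm$, and it translates each
    invariant torus of the classical system.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $(R_0,R_1,m)$ solves~\eqref{eq:scheme}, then $E(R_1,m)=E(R_0,m)$
  by Theorem~\ref{th:translation}. So replacing it by $(R_1,R_0,-m)$
  changes the signs of $\mu$ and $\xi$ and leaves $\eta$ fixed, and we
  obtain another solution. Hence $\xi(R_1,R_0)=-\xi(R_0,R_1)$. By the
  proof of Lemma~\ref{le:graph},
  $\xi(e^{-\hat{a}/2}R,e^{\hat{a}/2}R)=a+O(|a|^2)$. This function is
  odd in $a$, which proves~\eqref{it:consistent}.

  For a curve that satisfies the constraint,
  equation~\eqref{eq:scheme} turns~\eqref{eq:momentum} into
  \begin{equation}\label{eq:m_tilde}
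    m=\frac{\eta(R_k,R_{k+1})}{h_k}\,\tilde{m}(R_k,R_{k+1}).
  \end{equation}
  By Theorem~\ref{th:translation},
  $E(R_k,\tilde{m})=E(R_{k+1},\tilde{m})$. As $E$ is homogeneous in
  the momentum, the same holds for $m$. Together with
  Proposition~\ref{prop:momentum}, this proves~\eqref{it:energy}.

  For the Chaplygin steps, \eqref{eq:m_tilde} says that
  $\tilde{m}(R_k,R_{k+1})=\varepsilon m$, that is,
  $R_{k+1}=F_{\varepsilon m}(R_k)$. Replacing $m$ by $\varepsilon m$
  only multiplies $E$, $X$ and $Y$ by constants,
  so~\eqref{it:integrable} follows from
  Proposition~\ref{prop:momentum} and Theorem~\ref{th:translation}.
\end{proof}

\begin{remark}
  For fixed $R_k$, the map $\tilde{m}\mapsto\eta\tilde{m}$ has
  derivative $N_k$ at $0$. So~\eqref{eq:m_tilde} determines $R_{k+1}$
  whenever $h_k|m|$ is small, uniformly in $R_k$. In particular, the
  trajectories with a small constant step exist for all $k$.
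\end{remark}

\subsection{Reconstruction}

An orbit $R_\cdot$ of $F_{\varepsilon m}$ and initial values $t_0,x_0$
determine a trajectory in $\R\times Q$ by
\begin{equation}\label{eq:reconstruction}
  t_{k+1}=t_k+\varepsilon\,\eta(R_k,R_{k+1}) \stext{and}
  x_{k+1}=x_k+B\xi(R_k,R_{k+1}).
\end{equation}
We compare it with the classical motion $(t(\tau),R(\tau),x(\tau))$
that has the same initial point and the same momentum $m$.

\begin{corollary}
  There is a constant $C$, depending only on $I$ and $\Gamma$, such
  that $\dist(R_k,R(k\varepsilon))\leq Ck\varepsilon^3|m|^3$ for all
  $k\geq0$. For fixed $m$ and bounded $k\varepsilon$, both
  $t_k-t(k\varepsilon)$ and $x_k-x(k\varepsilon)$ are
  $O(\varepsilon^2)$.
\end{corollary}

\begin{proof}
  Take $X,Y$ at the momentum $m$ and $\tau_X,\tau_Y$ at $\varepsilon
  m$. By~\eqref{eq:F},
  \begin{equation*}
    R_k=\exp\bigl(k\varepsilon((\tau_X-1)X+\tau_YY)\bigr)(R(k\varepsilon)),
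  \end{equation*}
  which gives the first bound. By~\eqref{eq:xi_eta}, the increments
  in~\eqref{eq:reconstruction} differ by $O(\varepsilon^3)$ from the
  trapezoidal rule for $dt=N\,d\tau$ and $dx=NB\omega\,d\tau$. This
  gives the other two.
\end{proof}


\section{Reduced dynamics: Chaplygin ball case}
\label{sec:ball}

By Example~\ref{ex:ball}, Theorem~\ref{th:main} applies to the
Chaplygin ball. In this section we add two results that are specific
to it.

\subsection{A map in closed form}

\begin{proposition}\label{prop:rank1}
  If $\Gamma$ has rank at most one, equation~\eqref{eq:scheme} is
  \begin{equation}\label{eq:trapezoid}
    \mu(R_0,R_1)=\tfrac12\bigl(N_0I_0\omega_0+N_1I_1\omega_1\bigr).
  \end{equation}
\end{proposition}

\begin{proof}
  In this case $\adj\Gamma=0$ and $\Gamma\hat{m}\Gamma=0$. So
  $\eta=\frac12(N_0+N_1)$ and $\Gamma\xi=\Gamma v$, and it remains to
  use that $m-\Gamma\omega_k=I_k\omega_k$.
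\end{proof}

For $\Gamma=0$, \eqref{eq:trapezoid} reads $\mu=\sqrt{\det I}\,m$,
which is the Moser--Veselov system. For the ball $\Gamma$ has rank
two, but $A_R$ does not change if we replace $(I,\Gamma)$ by
$(I+D,-Dee^T)$. Neither do $\omega$, $E$, $N$ and $X$, while $Y$
becomes $Y+DX$. Remark~\ref{rem:indefinite} and
Theorem~\ref{th:translation} then give the following.

\begin{corollary}\label{cor:closed}
  For the Chaplygin ball and small $\varepsilon|m|$, the equation
  \begin{equation*}
    \mu_{J+D/2}(R_0,R_1)=\frac{\varepsilon}{2}
    \bigl(N_0(I_0+D)\omega_0+N_1(I_1+D)\omega_1\bigr)
  \end{equation*}
  defines a map $R_0\mapsto R_1$ that approximates the flow of $X$ to
  second order, preserves $E$ and $\vol$, and translates each
  invariant torus.
\end{corollary}

This map commutes with that of Theorem~\ref{th:main} and does not
involve $\varrho$. We do not claim that it comes from the
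lagrangian~\eqref{eq:Ld} of the ball.

\subsection{The Poisson structure}

We return to the data of Example~\ref{ex:ball}. All our constructions
are equivariant under the rotations about $e$, so they descend to the
variables $M:=R^Tm$ and $\gamma:=R^Te$. With $\Omega:=R^T\omega$ we
have $M=(I+D)\Omega-D\ip{\Omega}{\gamma}\gamma$. Borisov and
Mamaev~\cite{BM} proved that there is a Poisson bracket in these
variables for which the Hamiltonian vector field of a function $f$ is
\begin{equation}\label{eq:BM}
  M'=N\bigl((M-D\ip{\Omega}{\gamma}\gamma)\times\partial_Mf
  +\gamma\times\partial_\gamma f\bigr),\qquad
  \gamma'=N\gamma\times\partial_Mf.
\end{equation}
The function $m_e:=\ip{M}{\gamma}$ is a Casimir. Let
$K:=\frac12|M|^2$. Since $\partial_ME=\Omega$ and $\partial_\gamma
E=D\ip{\Omega}{\gamma}\Omega$, it follows from~\eqref{eq:BM} that the
Hamiltonian vector fields of $E$ and $K$ are the projections of $X$
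and $Y+DX$.

\begin{theorem}\label{th:poisson}
  For small $\varepsilon|m|>0$ there are functions
  $\psi=1+O(\varepsilon^2E)$ and $\mathcal{H}=\varepsilon
  E+O(\varepsilon^3E^2)$ of $(E,K,m_e,\varepsilon)$ with the following
  property. The reduced map
  $(R,m)\mapsto(F_{\varepsilon\psi m}(R),m)$, which corresponds to
  Chaplygin steps of size $\varepsilon\psi$, induces the time one flow
  of $\mathcal{H}$ in the variables $(M,\gamma)$. In particular, the
  induced map is Poisson and has the integrals in involution $E$ and
  $K$.
\end{theorem}

\begin{proof}
  From~\eqref{eq:S} we get
  $2E\det(1-zS)=(1+zD)\bigl(2E(1+zD)-2Kz-Dm_e^2z^2\bigr)$. Therefore,
  as a function of $(E,K,m_e)$,
  \begin{equation*}
    P(z):=\frac{\sqrt{2E}\,W(z)}{(1+zD)\det(1-zI)}
  \end{equation*}
  satisfies
  \begin{equation*}
    \frac{\partial P}{\partial E}=\frac{1+zD}{\sqrt{2E}\,W(z)}
    \stext{and}
    \frac{\partial P}{\partial K}=-\frac{z}{\sqrt{2E}\,W(z)}.
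  \end{equation*}
  Let $\Phi(\kappa):=\im\int_0^{\zeta(\kappa)}P\,dz
  =\sqrt{2E}\,(2\kappa+O(\kappa^3))$. The function
  $\Phi(\kappa)-2\kappa^2/\varepsilon$ has a unique small critical
  point $\kappa=\frac{\varepsilon}{2}\sqrt{2E}\,(1+O(\varepsilon^2E))$.
  We define $\mathcal{H}$ as the critical value and
  $\psi:=2\ell/(\varepsilon\sqrt{2E})$, with $\ell$ evaluated at this
  $\kappa$. They have the stated expansions.

  Since $\kappa$ is critical, it may be held fixed when $\mathcal{H}$
  is differentiated. Thus $\partial\mathcal{H}/\partial
  E=\tau_X-D\tau_Y$ and $\partial\mathcal{H}/\partial K=\tau_Y$, where
  $\tau_X,\tau_Y$ are given by~\eqref{eq:abel} for
  $\zeta=\zeta(\kappa)$. So the Hamiltonian vector field of
  $\mathcal{H}$ is the projection of $\tau_XX+\tau_YY$. On the other
  hand, the momentum $\varepsilon\psi m$ has the same $S$ and $w$ as
  $m$, and $\sqrt{2E(R_0,\varepsilon\psi m)}=2\ell$. By the proof of
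  Theorem~\ref{th:translation}, $F_{\varepsilon\psi
    m}(R_0)=R_1(\zeta(\kappa))$, and~\eqref{eq:shift} completes the
  argument.
\end{proof}


\section{Reduced dynamics: Veselova case}
\label{sec:veselova}

The Veselova top has $Q=\SO$, lagrangian
$\frac12\ip{\omega}{I_R\omega}$ and constraint
$\DD=\{\ip{e}{\omega}=0\}$, where $e$ is a fixed unit vector. It is a
limit of rolling systems, and in this section we carry our results
over to it.

The classical equations say that the projection $m$ of $I_R\omega$
onto $e^\perp$ is constant. Consequently,
\begin{equation}\label{eq:veselova}
  \omega=I_R^{-1}\Bigl(m-\frac{\ip{e}{I_R^{-1}m}}{n^2}\,e\Bigr)
  \stext{where} n:=\ip{e}{I_R^{-1}e}^{1/2}.
\end{equation}
We define $E$, $X$, $Y$ and $\vol$ as in Section~\ref{sec:classical},
using this $\omega$ and with $n$ in place of $N$. The discrete
lagrangian is~\eqref{eq:Ld} without the term in $x$. The discrete
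constraint $\DD_d$ is the hypersurface defined, near the diagonal, by
\begin{equation}\label{eq:veselova_constraint}
  \frac{\ip{e}{I_0^{-1}\mu(R_0,R_1)}}{n_0}
  +\frac{\ip{e}{I_1^{-1}\mu(R_0,R_1)}}{n_1}=0.
\end{equation}

\begin{theorem}\label{th:veselova}
  Along every trajectory of this discrete system, with any steps, the
  projection $m$ of $\mu(R_k,R_{k+1})/h_k$ onto $e^\perp$ and the
  classical energy $E(R_k,m)$ are constant. For the steps
  $h_k=\varepsilon(n_k+n_{k+1})/2$ and small $\varepsilon|m|$, the map
  $R_k\mapsto R_{k+1}$ is completely integrable: it preserves $E$, the
  commuting vector fields $X$ and $Y$ and the volume $n^{-2}dR$, and
  it translates each invariant torus.
\end{theorem}

\begin{proof}
  For $\theta\in[0,1]$, replace $n$ by $(\theta+n^2)^{1/2}$
  in~\eqref{eq:veselova} and in the definitions of $E$, $X$, $Y$ and
  $\vol$. With the same replacement, the equation
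  \begin{equation}\label{eq:veselova_scheme}
    \mu(R_0,R_1)=\tfrac12\bigl(n_0I_0\omega_0+n_1I_1\omega_1\bigr)
  \end{equation}
  has a unique solution $R_1=F^\theta_m(R_0)$ near $R_0$. It is
  analytic in $(\theta,R_0,m)$, for $m$ in a ball that does not depend
  on $\theta$.

  Let $\theta>0$ and $\Gamma:=ee^T/\theta$. Then the modified $\omega$
  is $A_R^{-1}m$, and $N^2=(\theta+n^2)\det I/\theta$. By
  Proposition~\ref{prop:rank1}, for small $m$ the map $F^\theta_m$ is
  that of Theorem~\ref{th:translation} for this $\Gamma$ and the
  momentum $\sqrt{\theta/\det I}\;m$. Hence it preserves $E$, $X$, $Y$
  and $\vol$; also, $[X,Y]=0$ and $dE=\vol(X,Y,\cdot)$. These are
  analytic identities in $m$, so they hold on the whole ball. By
  continuity they hold for $\theta=0$.

  The maps $F^0_{tm}$, $0\leq t\leq1$, connect the identity to $F^0_m$
  and preserve the levels of $E(\cdot,m)$. So $F^0_m$ maps each
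  invariant torus to itself. On the torus it commutes with the
  transitive action of $\R^2$ generated by $X$ and $Y$, hence it is a
  translation.

  Last, we identify $F^0$ with the discrete dynamics. As in
  Proposition~\ref{prop:momentum}, condition~\eqref{eq:dla} says that
  $\mu(R_k,R_{k+1})=h_km+\lambda_ke$ for a constant $m\in e^\perp$ and
  some $\lambda_k\in\R$. Let
  $\tilde{m}:=2h_km/(n_k+n_{k+1})$. Then~\eqref{eq:veselova_constraint}
  is equivalent to
  \begin{equation*}
    \lambda_k=-\frac12\Bigl(\frac{\ip{e}{I_k^{-1}\tilde{m}}}{n_k}
    +\frac{\ip{e}{I_{k+1}^{-1}\tilde{m}}}{n_{k+1}}\Bigr).
  \end{equation*}
  With this value of $\lambda_k$, the equation $\mu=h_km+\lambda_ke$
  is~\eqref{eq:veselova_scheme} for $\theta=0$ and the momentum
  $\tilde{m}$. Thus $R_{k+1}=F^0_{\tilde{m}}(R_k)$. As $\tilde{m}$ is
  a multiple of $m$, the energy is conserved. For the steps in the
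  statement $\tilde{m}=\varepsilon m$, so the map is
  $F^0_{\varepsilon m}$.
\end{proof}


\end{document}
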